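\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Question}{Question}
\renewcommand{\qedsymbol}{\textbf{qed}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hilb}{\mathfrak H}
\newcommand{\one}{\mathfrak h}
\newcommand{\test}{\mathcal S}
\newcommand{\boosts}{\mathcal B}
\newcommand{\cexp}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\mathrm d}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
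\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Poincar\'e Covariant Representations of Free Bose Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Weyl relations of a free Bose field of mass $m\geq0$ and any integer spin or helicity are considered in three or more space-time dimensions. It is proven that every continuous irreducible representation in which the Poincar\'e group is unitarily implemented is equivalent to the Fock representation. No spectrum condition, no invariant vector, no quasi-free ansatz and no domain properties of the fields are assumed. The test functions are smooth and compactly supported on the mass shell; for positive mass, this covers all tempered fields. More generally, all factorial Poincar\'e covariant representations are classified. For a single particle species, they form one family labelled by a real number $c\geq1$. The proof combines a rigidity property of Schottky groups of boosts with a spectral analysis of commutators on the mass shell.
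\end{abstract}

\section{Introduction}

For finitely many degrees of freedom, the canonical commutation relations fix the quantum theory: by the Stone-von Neumann theorem, they have just one irreducible regular representation. For a field there are uncountably many \cite{GW}. Hence even a free field needs a selection principle before one may speak of \emph{its} quantum theory. Two such principles are customary. The first one is kinematical and asks that the Poincar\'e group be unitarily implemented. The second one expresses stability and asks that the energy be bounded from below. The Fock representation fulfills both, but its known general characterizations rest on the second principle or on a similar positivity condition. This leaves the problem of what the first principle achieves alone: \emph{Is the Fock representation the only irreducible representation of a free Bose field with unbroken Poincar\'e symmetry?}

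\subsection{Earlier Results}

Segal \cite{Segal} showed that symmetry does not determine the vacuum \emph{state}. There is a continuum of mixed states that are invariant even under the full unitary group of the one-particle space. He therefore characterized the vacuum by invariance together with positivity of the energy, a line continued by Weinless \cite{Weinless} and Kay \cite{Kay}. Borchers, Haag and Schroer \cite{BHS} found that, for positive mass, the spectrum condition suffices without any invariant vector. Chaiken \cite{Chaiken} obtained uniqueness from a positive number operator. For zero mass, in contrast, there are many inequivalent representations of positive energy \cite{BHS,Roepstorff,KPR,DFG}.

Without positivity, the problem has been treated within explicit families of representations. Basarab-Horwath, Streater and Wright \cite{BSW} identified the covariant displaced Fock representations with the first cohomology of the Poincar\'e group with values in the one-particle space, and they found this cohomology to vanish in three and four dimensions. Basarab-Horwath \cite{BH} also obtained the vanishing for Hilbert-Schmidt coefficients, which is the case relevant to symplectically transformed Fock representations. These are the results closest to ours. They reduce the problem to a linear one, which is possible because the representations are quasi-free from the outset. To our knowledge, the problem has remained open for general representations.

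\subsection{Results of the Present Paper}

We answer the question affirmatively in every space-time dimension $d\geq3$ (Theorem~\ref{thm:main}). The only technical hypothesis is that the Weyl operators depend continuously on the test functions, which are smooth and have compact support on the mass shell. Compared with the results above, we gain the following.
\begin{itemize}
\item
Positivity of the energy and existence of a vacuum are conclusions. Equivalently, Poincar\'e symmetry is spontaneously broken in each continuous irreducible representation other than the Fock representation.
\item
There is no ansatz for the representation. We do not even assume that two-point functions exist.
\item
Irreducibility may be relaxed to factoriality, and a complete list is still obtained. For a single particle species, it consists of the representations given by Segal's quasi-free states $f\mapsto e^{-c\norm f^2/4}$ with $c\geq1$.
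\end{itemize}

\subsection{Idea of the Proof}

In an irreducible representation, no observable is left at infinite momentum. Therefore any vector state is almost invariant under finitely many given boosts, once it is restricted to a region of sufficiently high energy. We choose the boosts to generate a Schottky group $\Gamma$, because then there are such regions that are exactly $\Gamma$-invariant. The argument behind the relative property (T) of semidirect products \cite{Burger,BdlHV} now produces an exactly translation invariant normal state for that region.

Next, we show that this state is quasi-free. The commutator of two Weyl operators is a power series in the commutator function, and only its linear term has spectral weight on the mass shell. This yields a differential equation of Gaussian type. The use of the mass shell is akin to that in the Jost-Schroer theorem \cite{SW}, which however assumes the spectrum condition. That free dynamics favours quasi-free states is also the theme of \cite{LR,HKK}.

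Finally, the local information has to be glued. Lorentz covariance spreads it to a family of $\Gamma$-invariant regions exhausting the mass shell. By irreducibility, the generators of $\Gamma$ can almost be undone, on the given state, by unitaries belonging to one of these regions. A second use of the rigidity of $\Gamma$ shows that, outside this region, the state is uniformly close to the quasi-free one. This step is modelled on Popa's spectral gap arguments \cite{Popa}.

\subsection{Comparison with Previous Uniqueness Theorems}

Table~\ref{tab:comparison} collects the hypotheses that lead to the Fock representation in the irreducible case. The theorems based on positivity need less symmetry than ours. Subsection~\ref{subsect:discussion} shows that this cannot be avoided.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
 & \cite{Segal,Weinless} & \cite{BHS} & \cite{BSW,BH} & present paper\\
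\midrule
symmetry & time translations & translations & Poincar\'e & Poincar\'e\\
invariant vector & assumed & no & no & no\\
positive energy & assumed & assumed & no & no\\
quasi-free form & no & no & assumed & no\\
mass & $m\geq0$ & $m>0$ & $m\geq0$ & $m\geq0$\\
\bottomrule
\end{tabular}
\caption{Characterizations of the Fock representation}
\label{tab:comparison}
\end{table}

\subsection{Structure of the Article}

Section~\ref{sect:general} contains the operator algebraic tools, and Section~\ref{sect:background} introduces the fields and their quasi-free representations. Translation invariant vectors are analyzed in Section~\ref{sect:invariant}. The group $\Gamma$ and its invariant regions are constructed in Section~\ref{sect:schottky}. Section~\ref{sect:repr} proves the classification and ends with a discussion of the assumptions.

\section{General Setting}
\label{sect:general}

Scalar products are linear in the second argument. We equip $\R^d$ with the Minkowski product $a\cdot p=a_0p_0-\vec a\cdot\vec p$ and denote the proper orthochronous Lorentz group by $L$. The Fourier transform of a complex measure $\nu$ on $\R^d$ is $a\mapsto\int e^{ia\cdot p}\,\dd\nu(p)$. Measures are normed by total variation.

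\subsection{Weyl Systems and Normality}

Let $S$ be a real vector space with a possibly degenerate antisymmetric bilinear form $\sigma$.

\begin{Definition}
A \df{Weyl system} over $(S,\sigma)$ is a map $W$ from $S$ to the unitaries on some nonzero Hilbert space $\hilb$, such that
\[
W(f)W(h)=e^{-i\sigma(f,h)/2}\,W(f+h).
\]
\end{Definition}

In particular, the span of $W(S)$ is a $*$-algebra, and
\begin{equation}\label{eq:conj}
W(h)W(f)W(h)^*=e^{-i\sigma(h,f)}\,W(f).
\end{equation}

\begin{Definition}
Let $W$ and $W_1$ be Weyl systems over $(S,\sigma)$, and let $S_0\subseteq S$ be a subspace.
\begin{itemize}
\item
A function on $S_0$ is called \df{$W_1$-normal} iff it equals $f\mapsto\tr(\varrho W_1(f))$ for some positive trace class operator $\varrho$.
\item
$W$ is called \df{$W_1$-normal on $S_0$} iff $W_1(f)\mapsto W(f)$ extends to a normal $*$-homomorphism from $W_1(S_0)''$ onto $W(S_0)''$.
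\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:normal}
Let $\Psi$ be cyclic for $W(S)$, and let $f\mapsto\ip\Psi{W(f)\Psi}$ be $W_1$-normal on $S_0$.

Then $W$ is $W_1$-normal on $S_0$.
\end{Lemma}

\begin{proof}
Let $N$ be the von Neumann algebra on $\hilb\oplus\hilb_1$ generated by all $W(f)\oplus W_1(f)$ with $f\in S_0$. Let $z$ be its smallest central projection being the identity on $\hilb_1$. Restriction to $\hilb_1$ is an isomorphism from $Nz$ onto $W_1(S_0)''$. Hence a vector in $\hilb$ gives a $W_1$-normal function on $S_0$ iff it lies in $z\hilb$. Since \eqref{eq:conj} holds for both systems, this closed subspace is invariant under every $W(h)$ with $h\in S$. It contains $\Psi$, whence $z\hilb=\hilb$.
\end{proof}

\subsection{Standard Form}

We need the following facts \cite{Haagerup}. Every von Neumann algebra $N$ acts faithfully and normally on a Hilbert space $L^2(N)$ with a conjugation $J$, such that $JNJ=N'$ and:
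\begin{itemize}
\item
Each normal state $\psi$ has a canonical representing vector $\xi_\psi$, and $\norm{\xi_\psi-\xi_{\psi'}}^2\leq\norm{\psi-\psi'}$.
\item
There is a unitary representation $\beta\mapsto u(\beta)$ of the automorphism group of $N$, where $u(\beta)$ implements $\beta$, commutes with $J$ and maps $\xi_\psi$ to $\xi_{\psi\circ\beta^{-1}}$. For unitary $y\in N$, we have $u(\Ad y)=yJyJ$.
\item
Call an action $\tau$ of $\R^d$ on $N$ continuous iff $a\mapsto\psi\circ\tau_a$ is norm continuous for every normal $\psi$. In this case, $a\mapsto u(\tau_a)$ is strongly continuous.
\end{itemize}
Recall also that the states on $B(\hilb)$ given by unit vectors $\xi,\xi'$ have distance $2(1-|\ip\xi{\xi'}|^2)^{1/2}$.

\subsection{Almost Invariant States}

\begin{Definition}
A finite set $\boosts\subseteq L$ is called \df{rigid} iff no probability measure on the projective space of $\R^d$ is invariant under all $b\in\boosts$.
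\end{Definition}

The next statement is the familiar proof of relative property (T) \cite{Burger,BdlHV}, carried out in the standard form.

\begin{Proposition}\label{prop:rigid}
For each rigid $\boosts$, there are $K,\varepsilon_0>0$ with the following property. Let $\tau$ be a continuous action of $\R^d$ on a von Neumann algebra $N$. For $b\in\boosts$, let $\beta_b$ be an automorphism of $N$ with $\beta_b\tau_a\beta_b^{-1}=\tau_{ba}$ for all $a$. Finally, let $\psi$ be a normal state with $\norm{\psi\circ\beta_b-\psi}\leq\varepsilon<\varepsilon_0$ for all $b\in\boosts$.

Then there is a $\tau$-invariant normal state $\psi'$ with $\norm{\psi-\psi'}\leq K\varepsilon^{1/4}$.
\end{Proposition}

\begin{proof}
There is some $C>0$, such that
\begin{equation}\label{eq:burger}
1-\nu(\{0\})\leq C\max_{b\in\boosts}\norm{b_*\nu-\nu}
\end{equation}
for all probability measures $\nu$ on $\R^d$. Otherwise, removing the atom at $0$ and normalizing, we get probability measures $\nu_k$ on $\R^d\setminus\{0\}$ with $\norm{b_*\nu_k-\nu_k}\to0$ for all $b\in\boosts$. A weak limit point of their images on the compact projective space contradicts rigidity.

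Now let $\nu$ be the spectral measure of $\xi:=\xi_\psi$ for $u(\tau_a)$. That of $u(\beta_b)\xi$ is $b_*\nu$. Therefore,
\[
\norm{b_*\nu-\nu}\leq2\norm{u(\beta_b)\xi-\xi}\leq2\sqrt\varepsilon.
\]
By \eqref{eq:burger}, the projection $\xi_0$ of $\xi$ to the invariant vectors fulfills $1-\norm{\xi_0}^2\leq2C\sqrt\varepsilon$. It is nonzero for $\varepsilon<\varepsilon_0:=(2C)^{-2}$. The state given by $\xi_0/\norm{\xi_0}$ has the desired properties with $K:=2\sqrt{2C}$.
\end{proof}

\section{Free-Field Background}
\label{sect:background}

\subsection{One-Particle Data}

\begin{Definition}
The \df{one-particle data} consist of
\begin{itemize}
\item a dimension $d\geq3$ and a mass $m\geq0$;
\item the mass shell $X:=\{p\in\R^d\mid p\cdot p=m^2,\ p_0>0\}$ with its $L$-invariant measure $\mu$;
\item a smooth Hermitian vector bundle $E$ of finite rank over $X$, with a smooth unitary lift of the action of $L$;
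\item a smooth, self-adjoint, unitary and $L$-invariant endomorphism $\kappa$ of $E$.
\end{itemize}
The data are called \df{physical} iff $\kappa=1$.
\end{Definition}

Physical data include all finite multiplets of Wigner particles with mass $m$ and integer spin or helicity. For the scalar field, $E$ is the trivial line bundle. Indefinite $\kappa$ will only serve to reduce factorial representations to irreducible ones.

The Poincar\'e group $\R^d\rtimes L$ acts unitarily on $\one:=L^2(X,\mu;E)$ by
\[
(V_{(a,\Lambda)}f)(p):=e^{ia\cdot p}\,\Lambda f(\Lambda^{-1}p).
\]
It preserves the symplectic form $\sigma(f,h):=\im\ip f{\kappa h}$. We write $V_a$ for translations and $V_t$ for time translations. Since $p_0$ has an absolutely continuous distribution, the Riemann-Lebesgue lemma gives
\begin{equation}\label{eq:RL}
V_t\to0\quad\text{weakly for }t\to\infty.
\end{equation}
For Borel sets $\Delta\subseteq X$, let $\one(\Delta)$ consist of the sections vanishing outside $\Delta$. For open $O\subseteq X$, let $\test(O):=C_c^\infty(O;E)$, and set $\test:=\test(X)$.

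As $d\geq3$, the shell $X$ is a single $L$-orbit and a connected analytic hypersurface contained in no affine hyperplane. Consequently, \emph{every affine hyperplane is a $\mu$-null set}.

\subsection{Representations}

\begin{Definition}
A \df{representation} is a Weyl system $W$ over $(\test,\sigma)$. We set $M(O):=W(\test(O))''$ and call $W$
\begin{itemize}
\item \df{continuous} iff it is strongly continuous on each Fr\'echet space of smooth sections supported in a fixed compact set;
\item \df{irreducible} iff $M(X)=B(\hilb)$, and \df{factorial} iff $M(X)$ is a factor;
\item \df{covariant} iff, for each Poincar\'e transformation $g$, there is an automorphism $\alpha_g$ of $M(X)$ with $\alpha_g(W(f))=W(V_gf)$ for all $f\in\test$.
\end{itemize}
Two representations are \df{quasi-equivalent} iff each is normal on $\test$ with respect to the other.
\end{Definition}

The $\alpha_g$ are unique, hence form a group action. For irreducible $W$, covariance just means that each single $g$ is unitarily implemented. Continuity in $g$ is not required. What we need of it comes for free.

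\begin{Lemma}\label{lem:cont}
Let $W$ be continuous, irreducible and covariant.

Then the translations act continuously on each $M(O)$.
\end{Lemma}

\begin{proof}
The translations preserve $M(O)$, and its normal functionals extend to $B(\hilb)$. So let $O=X$. By continuity and irreducibility, $\hilb$ is separable, hence so is the predual of $B(\hilb)$. For normal $\psi$ and $\psi'$, Kaplansky's density theorem shows that $\norm{\psi\circ\alpha_a-\psi'}$ is the supremum of $|\psi(\alpha_a(B))-\psi'(B)|$ over the unit ball of the span of $W(\test)$. Thus it is lower semicontinuous in $a$, and $a\mapsto\psi\circ\alpha_a$ is Borel. An isometric representation of $\R^d$ on a separable Banach space with Borel orbit maps is strongly continuous.
\end{proof}

\subsection{Quasi-Free Representations}

\begin{Definition}
A bounded self-adjoint operator $c$ on $\one$ is called \df{admissible} iff it commutes with all $V_g$ and fulfills $-c\leq\kappa\leq c$.
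\end{Definition}

For physical data, the inequality reads $c\geq1$. In general, it implies $\sigma(f,h)^2\leq\ip f{cf}\ip h{ch}$. We quote the following from \cite{AW,MV}. There is a Weyl system $W_c$ over $(\one,\sigma)$, unique up to equivalence, with a cyclic vector whose state $\varphi_c$ is given by
\[
\varphi_c(W_c(f))=e^{-\ip f{cf}/4}.
\]
It is strongly continuous for the norm of $\one$. For physical data, $W_c$ is factorial, and $\varphi_c$ is pure iff $c=1$. The case $c=1$ is the \df{Fock representation}.

We set $R(\Delta):=W_c(\one(\Delta))''$. For open $O$, this equals $W_c(\test(O))''$ by continuity. The formula for $\varphi_c$ has three immediate consequences.
\begin{itemize}
\item
Every strongly continuous unitary group on $\one$ commuting with $c$ and $\kappa$ is implemented by a strongly continuous unitary group. In particular, $W_c$ is covariant. We denote the automorphisms by $\alpha^c_g$.
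\item
Computing matrix elements between Weyl translates of the cyclic vector and using \eqref{eq:RL}, we get
\begin{equation}\label{eq:mixing}
W_c(V_tf)\to e^{-\ip f{cf}/4}\,1\quad\text{weakly for }t\to\infty.
\end{equation}
\item
Since $c$ commutes with the translations, it commutes with every indicator function $1_\Delta$. Hence $R(X)=R(\Delta)\mathbin{\bar\otimes}R(X\setminus\Delta)$, and $\varphi_c$ is a product state. Applying $\varphi_c$ to the second factor gives a normal conditional expectation $\cexp_\Delta$ onto $R(\Delta)$ with
\begin{equation}\label{eq:slice}
\cexp_\Delta(W_c(f))=\varphi_c\bigl(W_c(f-1_\Delta f)\bigr)\,W_c(1_\Delta f).
\end{equation}
\end{itemize}

\section{Translation Invariant Vectors}
\label{sect:invariant}

Let $\Sigma:=X\cup(-X)$, and let $\mu_\Sigma$ be the sum of $\mu$ and its reflection. Note that $0\notin\Sigma$.

\begin{Lemma}\label{lem:convolution}
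Let $\lambda$ and $\nu$ be complex measures on $\R^d$, where $\lambda$ is absolutely continuous with respect to $\mu_\Sigma$.

Then $\lambda*\nu$ has no atoms, and $(\lambda*\nu)(\Sigma)=\lambda(\R^d)\,\nu(\{0\})$.
\end{Lemma}

\begin{proof}
The first claim holds because $\lambda$ has no atoms. If both $k$ and $k+p$ lie in $\Sigma$, then $2k\cdot p+p\cdot p=0$. For $p\neq0$, this confines $k$ to a hyperplane, whence $\lambda(\Sigma-p)=0$. Now use $(\lambda*\nu)(\Sigma)=\int\lambda(\Sigma-p)\,\dd\nu(p)$.
\end{proof}

Throughout the rest of this section, we are given
\begin{itemize}
\item a real vector space $T$ with a possibly degenerate antisymmetric bilinear form $\varsigma$;
\item a linear action $y\mapsto y_a$ of $\R^d$ on $T$, such that each function $a\mapsto\varsigma(x,y_a)$ is the Fourier transform of a complex measure absolutely continuous with respect to $\mu_\Sigma$;
\item an irreducible Weyl system $Y$ over $(T,\varsigma)$;
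\item a strongly continuous unitary representation $U$ of $\R^d$ with $U(a)Y(y)U(a)^*=Y(y_a)$;
\item a $U$-invariant unit vector $\Omega$.
\end{itemize}
We set $w(x):=\ip\Omega{Y(x)\Omega}$.

\begin{Proposition}\label{prop:gauss}
Let $T_0\subseteq T$ be a subspace, such that $t\mapsto Y(tx)$ is strongly continuous for each $x\in T_0$.

Then there are a homomorphism $\chi:T_0\to U(1)$ and a positive semidefinite symmetric bilinear form $q$ on $T_0$ with
\[
w(x)=\chi(x)\,e^{-q(x,x)/4}\qquad\text{and}\qquad\varsigma(x,y)^2\leq q(x,x)\,q(y,y)
\]
for all $x,y\in T_0$.
\end{Proposition}

We first construct the one-particle vectors, without knowing yet that the fields can be applied to $\Omega$. Let $P$ be the spectral projection of $U$ for $\Sigma$, and let $T_1$ be the span of all $x$ with $w(x)\neq0$.

\begin{Lemma}\label{lem:oneparticle}
There is a real-linear map $\eta$ from $T_1$ to the range of $P$, such that
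\begin{align}
PY(x)\Omega&=i\,w(x)\,\eta(x),\label{eq:eta1}\\
2\im\ip{\eta(x)}{\eta(x')}&=\varsigma(x,x'),\label{eq:eta2}\\
\ip{\eta(x)}{Y(y)\Omega}-\ip\Omega{Y(y)\eta(x)}&=-\varsigma(x,y)\,w(y)\label{eq:eta3}
\end{align}
for all $x,x'\in T_1$ and $y\in T$.
\end{Lemma}

\begin{proof}
Let $\mathcal A$ be the $*$-algebra of formal finite linear combinations of the $Y(x)$, acting in the obvious way. For $\xi\perp\Omega$, irreducibility and Kaplansky's theorem show that $|\xi\rangle\langle\Omega|+|\Omega\rangle\langle\xi|$ is a strong limit of self-adjoint elements of $\mathcal A$. Hence
\begin{equation}\label{eq:dense}
\Omega^\perp\subseteq\overline{\{A\Omega\mid A=A^*\in\mathcal A\}}.
\end{equation}
Let $P(Z)$ be the spectral projection of $U$ for a Borel set $Z=-Z$. Define a complex bilinear form on $\mathcal A$ by
\[
[A,B]_Z:=\ip{A^*\Omega}{P(Z)B\Omega}-\ip{B^*\Omega}{P(Z)A\Omega}.
\]
For self-adjoint $A$ and $B$, it equals $2i\im\ip{A\Omega}{P(Z)B\Omega}$.

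\begin{enumerate}
\item
Fix $x,y\in T$. Let $\lambda$, $\nu$ and $\zeta$ be the complex measures with the Fourier transforms
\[
\varsigma(x,y_a),\qquad\ip\Omega{Y(x)Y(y_a)\Omega}\qquad\text{and}\qquad\ip\Omega{[Y(x),Y(y_a)]\Omega},
\]
respectively. Then $\zeta(Z)=[Y(x),Y(y)]_Z$. By the Weyl relations,
\[
[Y(x),Y(y_a)]=\bigl(1-e^{i\varsigma(x,y_a)}\bigr)\,Y(x)Y(y_a).
\]
Expanding the exponential in the Banach algebra of measures, we get
\[
\zeta=-i\,\lambda*\nu'\qquad\text{with}\qquad\nu':=\nu+\sum_{k\geq2}\frac{i^{k-1}}{k!}\,\lambda^{*(k-1)}*\nu.
\]
Lemma~\ref{lem:convolution} gives $\nu'(\{0\})=\nu(\{0\})$ and then
\begin{equation}\label{eq:zeta}
\zeta(\{0\})=0,\qquad\zeta(\Sigma)=-i\,\varsigma(x,y)\,\nu(\{0\}).
\end{equation}

\item
By the first of these equations, $\im\ip{A\Omega}{P(\{0\})B\Omega}=0$ for all self-adjoint $A,B$. Given $\xi\perp\Omega$, let $A\Omega\to\xi$ and $B\Omega\to i\xi$ according to \eqref{eq:dense}. We get $P(\{0\})\xi=0$. So $P(\{0\})$ projects to $\C\Omega$, and $\nu(\{0\})=w(x)w(y)$.

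\item
Define a complex-linear map $D:\mathcal A\to T_1\otimes\C$ by $DY(x):=i\,w(x)\,x$. It fulfills $D(A^*)=\overline{DA}$. Thus it maps the self-adjoint elements onto $T_1$. With $\varsigma$ extended bilinearly, the second equation in \eqref{eq:zeta} becomes
\begin{equation}\label{eq:bracket}
[A,B]_\Sigma=i\,\varsigma(DA,DB)\qquad\text{for all }A,B\in\mathcal A.
\end{equation}

\item
Let $A$ be self-adjoint with $DA=0$. Then $\im\ip{PA\Omega}{B\Omega}=0$ for all self-adjoint $B$. As $PA\Omega\perp\Omega$, we may let $B\Omega\to iPA\Omega$ and get $PA\Omega=0$. Therefore $\eta(DA):=PA\Omega$, for self-adjoint $A$, defines a real-linear map on $T_1$.
\end{enumerate}
Splitting $Y(x)$ into real and imaginary part gives \eqref{eq:eta1}. Equation \eqref{eq:bracket} gives \eqref{eq:eta2} if both arguments are self-adjoint. It gives \eqref{eq:eta3} for $B=Y(y)$ and self-adjoint $A$ with $DA=x$.
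\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Let $x\in T_0$ and write $Y(tx)=e^{it\Phi}$. Since $w(tx)\neq0$ for small $t$, we have $x\in T_1$. Abbreviate $\eta:=\eta(x)$.
\begin{enumerate}
\item
$\Omega$ is in the domain of $\Phi$.

For bounded $B$, set $B_t:=Y(tx)BY(tx)^*$ and $\psi_t(B):=\ip\Omega{B_t\Omega}$. For $B=Y(y)$, we have $B_t=e^{-it\varsigma(x,y)}B$. Hence \eqref{eq:eta3} shows that
\begin{equation}\label{eq:derivative}
\frac{\dd}{\dd t}\psi_t(B)=i\bigl(\ip\eta{B_t\Omega}-\ip\Omega{B_t\eta}\bigr)
\end{equation}
for all $B$ in the span of $Y(T)$. By Kaplansky's theorem, $\norm{\psi_t-\psi_0}\leq2|t|\norm\eta$. If $\nu$ denotes the distribution of $\Phi$ in $\Omega$, this means
\[
\iint\bigl(1-\cos t(s-s')\bigr)\,\dd\nu(s)\,\dd\nu(s')=1-|w(tx)|^2\leq t^2\norm\eta^2.
\]
By Fatou's lemma, $(s-s')^2$ is integrable. So $\nu$ has a finite second moment.

\item
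We have $\Phi\Omega=\eta+\ell\,\Omega$ with $\ell:=\ip\Omega{\Phi\Omega}\in\R$.

In fact, we may now differentiate $\psi_t(B)$ at $t=0$ directly. Comparison with \eqref{eq:derivative} gives $\im\ip{\Phi\Omega-\eta}{B\Omega}=0$ for all self-adjoint $B$ in the span. By \eqref{eq:dense}, $\Phi\Omega-\eta$ is a multiple of $\Omega$. Finally, use $\eta\perp\Omega$.

\item
For $y\in T_0$, let $G(t):=\ip\Omega{Y(tx)Y(y)\Omega}$. Since $Y(tx)Y(y)$ is a multiple of $Y(tx+y)$, equation \eqref{eq:eta1} gives $PY(tx)Y(y)\Omega=iG(t)\,\eta(tx+y)$. Therefore,
\[
G'(t)=i\ip{\Phi\Omega}{Y(tx)Y(y)\Omega}=\bigl(i\ell-t\norm{\eta(x)}^2-\ip{\eta(x)}{\eta(y)}\bigr)\,G(t).
\]
For $y=0$, we get $w(x)=e^{i\ell-\norm{\eta(x)}^2/2}$. For general $y$, we get
\[
e^{-i\varsigma(x,y)/2}\,w(x+y)=w(x)\,w(y)\,e^{-\ip{\eta(x)}{\eta(y)}}.
\]
\end{enumerate}
By \eqref{eq:eta2}, the phases of the two exponentials agree. So $\chi:=w/|w|$ is a homomorphism on $T_0$. Set $q(x,y):=2\re\ip{\eta(x)}{\eta(y)}$. The asserted inequality follows from \eqref{eq:eta2} and the Cauchy-Schwarz inequality.
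\end{proof}

\section{A Schottky Group of Boosts}
\label{sect:schottky}

The construction in this section is the classical ping-pong construction, written in terms of momenta.

\subsection{Generators}

The \df{velocity} of $p\in X$ is $v(p):=\vec p/p_0$. It lies in the closed unit ball $\mathbb B\subseteq\R^{d-1}$, on which $L$ acts projectively. If $m>0$, preimages of Lebesgue null sets in the ball are $\mu$-null. If $m=0$, the same holds for null sets in the unit sphere.

Let $s>0$ and $\theta:=\tanh s$. For $j=1,\dots,d-1$, let $b_j$ be the boost
\[
(p_0,p_j)\mapsto(p_0\cosh2s+p_j\sinh2s,\ p_0\sinh2s+p_j\cosh2s)
\]
fixing the other coordinates. Let $\boosts:=\{b_1,\dots,b_{d-1}\}$, and let $\Gamma$ be the group generated by $\boosts$.

\begin{Lemma}\label{lem:boostsrigid}
$\boosts$ is rigid.
\end{Lemma}

\begin{proof}
Each $b_j$ is diagonalizable with positive eigenvalues. So each of its forward orbits in projective space converges to an eigenline. By Poincar\'e recurrence, a $b_j$-invariant probability measure is concentrated on the eigenlines of $b_j$. An eigenvector of $b_j$ either fulfills $p_0=p_j=0$, or it has $|p_0|=|p_j|\neq0$ and no further nonzero coordinates. Since $d\geq3$, the $b_j$ have no common eigenvector.
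\end{proof}

We extend the notation to negative indices by $b_{-j}:=b_j^{-1}$ and $v_{-j}:=-v_j$, and define
\[
C_j:=\{v\in\mathbb B\mid v_j\geq\theta\},\qquad F:=\mathbb B\setminus\bigcup_{1\leq|j|\leq d-1}C_j.
\]
On velocities, $b_j$ acts by
\[
v_j\mapsto\frac{v_j\cosh2s+\sinh2s}{\cosh2s+v_j\sinh2s},\qquad v_k\mapsto\frac{v_k}{\cosh2s+v_j\sinh2s}\quad(k\neq\pm j).
\]
The first map is increasing and sends $-\theta$ to $\theta$. Its derivative is the inverse square of the denominator. On the convex set $\{v_j\geq-\frac12\}$, the denominator is at least $\frac12\cosh2s$. Hence the Lipschitz constant $\delta$ of $b_j$ on this set tends to zero for $s\to\infty$.

From now on, we fix $s$ so large that $\theta\geq\sqrt3/2$ and $2d\delta<1$. Then the caps $C_j$ are mutually disjoint, and $C_k\subseteq\{v_j\geq-\frac12\}$ for $k\neq-j$. A word $b_{j_1}\cdots b_{j_n}$ is called reduced iff $j_{i+1}\neq-j_i$ for all $i$.

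\begin{Lemma}\label{lem:pingpong}
\leavevmode
\begin{enumerate}
\item If $v(p)\in F$ and $\gamma=b_{j_1}\cdots b_{j_n}$ is a nonempty reduced word, then $v(\gamma p)\in C_{j_1}$ and $(\gamma p)_0\geq p_0$.
\item For almost every $p\in X$, there is some $\gamma\in\Gamma$ with $v(\gamma p)\in F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\leavevmode
\begin{enumerate}
\item
If $v(p)\notin C_{-j}$, then $v_j(p)>-\theta$. Hence $v(b_jp)\in C_j$ and
\[
(b_jp)_0\geq p_0(\cosh2s-\theta\sinh2s)=p_0.
\]
Now use induction and the disjointness of the caps.
\item
Discard the $\Gamma$-images of the hyperplanes $v_j=\theta$, which give a null set. Let $v$ be a remaining velocity whose orbit misses $F$. Then $v_{j_1}>\theta$ for some $j_1$. So $b_{j_1}^{-1}v$ is not in $C_{-j_1}$, hence in some $C_{j_2}$ with $j_2\neq-j_1$. Continuing, we find for each $n$ a reduced word of length $n+1$ with
\[
v\in b_{j_1}\cdots b_{j_n}C_{j_{n+1}}.
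\]
There are at most $(2d)^{n+1}$ such sets, each of diameter at most $2\delta^n$. Thus these velocities form a set of vanishing one-dimensional Hausdorff measure. It is null in the ball and, by $d\geq3$, in the sphere as well.\qedhere
\end{enumerate}
\end{proof}

\subsection{Invariant Regions}

We need two families of $\Gamma$-invariant regions. The first one escapes to infinity, and the second one fills the mass shell. Nevertheless, each member of the second can be boosted into each member of the first.

\begin{Proposition}\label{prop:regions}
There are a decreasing sequence of nonempty open sets $O_r\subseteq X$ and an increasing sequence of Borel sets $\Delta_n\subseteq X$, all being $\Gamma$-invariant, such that
\begin{enumerate}
\item $O_r\subseteq\{p_0>r\}$ for all $r$;
\item $X\setminus\bigcup_n\Delta_n$ is a null set;
\item for all $n$ and $r$, there is some $\Lambda\in L$ with $\Lambda\Delta_n\subseteq O_r$.
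\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\vec e:=(1,1,0,\dots,0)/\sqrt2\in\mathbb B$. Both $\vec e$ and $-\vec e$ belong to the relatively open set $F$. With $p^\pm:=p_0\pm\vec e\cdot\vec p$, define
\begin{align*}
O_r&:=\Gamma\,\{p\in X\mid v(p)\in F,\ p_0>r\},\\
\Delta_n&:=\{p\in X\mid n\,(\gamma p)^+>1+(\gamma p)_0\ \text{ for all }\gamma\in\Gamma\}.
\end{align*}
\begin{enumerate}
\item
This follows from the first part of Lemma~\ref{lem:pingpong}.
\item
Let $v(p)\in F\setminus\{-\vec e\}$. The velocities of the orbit of $p$ lie in the compact set $\{v(p)\}\cup\bigcup_jC_j$, which misses $-\vec e$. Hence $(\gamma p)^+/(\gamma p)_0$ is bounded away from zero, uniformly in $\gamma$. Moreover, $(\gamma p)_0\geq p_0>0$. Thus $p\in\Delta_n$ for large $n$. The excluded $p$ lie in the hyperplane $p^+=0$. Now use the second part of Lemma~\ref{lem:pingpong} and the invariance of $\Delta_n$.
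\item
Let $p_\perp$ be the part of $\vec p$ orthogonal to $\vec e$. On $\Delta_n$, we have $p^+>1/n$, $p^-\leq2np^+$ and $|p_\perp|\leq np^+$. The boost along $\vec e$ with rapidity $t$ multiplies $p^\pm$ by $e^{\pm t}$ and fixes $p_\perp$. So, for $t\to\infty$ and uniformly on $\Delta_n$, the boosted energy tends to infinity and the boosted velocity tends to $\vec e\in F$.\qedhere
\end{enumerate}
\end{proof}

\section{Covariant Representations}
\label{sect:repr}

In the first three subsections, $W$ is a continuous, irreducible and covariant representation on $\hilb$ for arbitrary one-particle data. We fix a unit vector in $\hilb$ and denote its state by $\omega$. Our goal is

\begin{Proposition}\label{prop:main}
There is an admissible $c$, such that $W$ is $W_c$-normal on $\test$.
\end{Proposition}

\subsection{Stationary Regions}

\begin{Definition}
An open set $O\subseteq X$ is called \df{stationary} iff $M(O)$ has a normal state that is invariant under all translations.
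\end{Definition}

Open subsets and Lorentz images of stationary sets are stationary again.

\begin{Lemma}\label{lem:exist}
The stationary sets cover $X$, and each $\Delta_n$ is contained in one of them.
\end{Lemma}

\begin{proof}
Each $f\in\test$ has compact support, so $W(f)$ commutes with $M(O_r)$ for large $r$. By irreducibility, $\bigcap_rM(O_r)=\C1$.

For $b\in\boosts$, the normal functional $\omega\circ\alpha_b-\omega$ vanishes on $1$. The norm of its restriction to $M(O_r)$ therefore tends to zero. In fact, every weak cluster point of a sequence of contractions $x_r\in M(O_r)$ lies in the intersection, hence is a scalar.

Each $M(O_r)$ is invariant under the translations and under $\Gamma$. By Lemmas~\ref{lem:cont} and~\ref{lem:boostsrigid}, Proposition~\ref{prop:rigid} applies for large $r$ and shows that $O_r$ is stationary. The claims follow from the transitivity of $L$ and from Proposition~\ref{prop:regions}.
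\end{proof}

\begin{Lemma}\label{lem:unique}
For stationary $O$, the invariant normal state $\varphi_O$ on $M(O)$ is unique.
\end{Lemma}

\begin{proof}
Let $f\in\test(O)$. By \eqref{eq:conj} and \eqref{eq:RL}, any weak cluster point of $W(V_tf)$ for $t\to\infty$ commutes with $W(\test)$, hence is a scalar. Every invariant normal state assigns this scalar to $W(f)$.
\end{proof}

In particular, $\varphi_O$ and $\varphi_{O'}$ coincide on $M(O\cap O')$, and $\varphi_{\Lambda O}\circ\alpha_\Lambda=\varphi_O$.

\subsection{Local Quasi-Freeness}

We do not know that $M(O)$ is a factor. To apply Section~\ref{sect:invariant}, we therefore add the displacements induced by all test functions, including those whose support crosses the boundary of $O$.

\begin{Lemma}\label{lem:localgauss}
Let $O$ be stationary.

Then $\varphi_O(W(f))=e^{-q_O(f,f)/4}$ for a positive semidefinite symmetric real-bilinear form $q_O$ on $\test(O)$. This form is translation invariant, is continuous on the sections supported in any fixed compact subset of $O$, and fulfills $\sigma(f,h)^2\leq q_O(f,f)\,q_O(h,h)$.
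\end{Lemma}

\begin{proof}
Let $N:=M(O)$ act on $L^2(N)$. By \eqref{eq:conj}, $h\mapsto\Ad W(h)|_N$ is an action of the additive group $\test$ on $N$. Let $I(h)$ be its canonical implementation. On $T:=\test(O)\oplus\test$, define
\[
Y(f,h):=e^{-i\sigma(h,f)/2}\,W(f)\,I(h).
\]
Using $I(h)W(f)=e^{-i\sigma(h,f)}W(f)I(h)$, one finds that $Y$ is a Weyl system for
\[
\varsigma\bigl((f,h),(f',h')\bigr):=\sigma(f,f')+\sigma(h,f')+\sigma(f,h').
\]

This system is irreducible. In fact, $I(f)=W(f)JW(f)J$ for $f\in\test(O)$, so that $Y(T)''$ contains both $N$ and $N'$. An element of $Y(T)'$ thus lies in $N$ and is fixed by each $\Ad W(h)$ with $h\in\test$. As an operator on $\hilb$, it commutes with $W(\test)$, hence is a scalar.

The unitaries $u(\alpha_a|_N)$ implement $(f,h)\mapsto(V_af,V_ah)$ and fix $\xi_{\varphi_O}$. They are strongly continuous by Lemma~\ref{lem:cont}. Moreover,
\[
\sigma(f,V_ah)=\im\int_Xe^{ia\cdot p}\,\ip{f(p)}{\kappa h(p)}\,\dd\mu(p).
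\]
So all assumptions of Section~\ref{sect:invariant} are met. Proposition~\ref{prop:gauss} for $T_0:=\test(O)\oplus0$ gives $\varphi_O(W(f))=\chi(f)e^{-q_O(f,f)/4}$, together with the inequality.

Being determined by phase and modulus of $\varphi_O(W(f))$, both $\chi$ and $q_O$ are continuous and translation invariant. Hence
\[
\chi(ip_0f)=\lim_{t\to0}\chi\bigl(t^{-1}V_tf-t^{-1}f\bigr)=1.
\]
Since multiplication by $ip_0$ is bijective on $\test(O)$, we get $\chi=1$.
\end{proof}

\begin{Lemma}\label{lem:covariance}
There is an admissible $c$ with $q_O(f,f)=\ip f{cf}$ for all stationary $O$ and all $f\in\test(O)$.
\end{Lemma}

\begin{proof}
\leavevmode
\begin{enumerate}
\item
Let $g\in C_c^\infty(X;\C)$. Extend it to some $\tilde g\in C_c^\infty(\{p_0>0\};\C)$. Then $\tilde g(p)+\overline{\tilde g(-p)}$ is the Fourier transform of a real Schwartz function $k$. For $f,h\in\test(O)$, we have
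\[
gf=\int k(a)\,V_af\,\dd a\qquad\text{and}\qquad\bar gh=\int k(a)\,V_{-a}h\,\dd a.
\]
The integrals converge with all derivatives, since those of $V_af$ grow polynomially in $a$. By invariance and continuity, $q_O(gf,h)=q_O(f,\bar gh)$. Taking $g=i$ on both supports, we see that $q_O$ is invariant under multiplication by $i$. So it is the real part of a positive semidefinite Hermitian form $Q_O$, and
\begin{equation}\label{eq:module}
Q_O(gf,h)=Q_O(f,\bar gh).
\end{equation}

\item
Let $(e_j)$ be a smooth orthonormal frame of $E$ over an open set $O'\subseteq O$. Define distributions on $O'$ by $\nu_{jk}(g):=Q_O(\vartheta e_j,ge_k)$, where $\vartheta\in C_c^\infty(O';\R)$ equals $1$ on $\supp g$. By \eqref{eq:module}, this is independent of $\vartheta$, and
\[
Q_O\Bigl(\sum_jf_je_j,\sum_kh_ke_k\Bigr)=\sum_{j,k}\nu_{jk}(\bar f_jh_k).
\]
For constants $z_j\in\C$, the distribution $\sum\bar z_jz_k\nu_{jk}$ is nonnegative on all squares $|g|^2$. It is then nonnegative on every test function $g\geq0$, because $g$ is the limit of $(\vartheta\sqrt{g+\varepsilon})^2$. Hence $(\nu_{jk})$ is a positive matrix-valued Radon measure. A change of frame conjugates it by a unitary matrix function.

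\item
By Lemma~\ref{lem:unique}, the forms $Q_O$ agree on overlaps and are permuted by $L$. By Lemma~\ref{lem:exist}, their domains cover $X$. So the matrices $(\nu_{jk})$ define a positive $L$-invariant measure on $X$ with values in the endomorphisms of $E$. Its trace is an invariant Radon measure on a homogeneous space, hence a multiple of $\mu$. Therefore the measure has a bounded density $c$ with respect to $\mu$. As a multiplication operator, $c$ commutes with all Poincar\'e transformations.

\item
A smooth partition of unity $\sum_l\vartheta_l^2=1$ and \eqref{eq:module} give $Q_O(f,h)=\ip f{ch}$ on all of $\test(O)$. The inequality of Lemma~\ref{lem:localgauss} for $h=if$ reads $|\ip f{\kappa f}|\leq\ip f{cf}$. It extends to $\test$ by such a partition of unity, and to $\one$ by density.\qedhere
\end{enumerate}
\end{proof}

We fix this $c$ until the end of the proof of Proposition~\ref{prop:main}.

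\begin{Corollary}\label{cor:localnormal}
For stationary $O$, there is a normal $*$-homomorphism $\rho_O:R(O)\to M(O)$ with $\rho_O(W_c(f))=W(f)$ for all $f\in\test(O)$.
\end{Corollary}

\begin{proof}
The normal state $\varphi_O$ is a countable sum of vector functionals on $\hilb$. Take a nonzero one among them. On the span of the Weyl operators over $\test(O)$, it is dominated by $\varphi_c$, according to the two preceding lemmas. Hence it is $W_c$-normal there. Its vector is cyclic by irreducibility, so Lemma~\ref{lem:normal} applies.
\end{proof}

\subsection{Gluing}

Normal homomorphisms agree if they agree on generators. Hence $\rho_O$ and $\rho_{O'}$ coincide on $R(O\cap O')$, and $\alpha_\Lambda\circ\rho_O=\rho_{\Lambda O}\circ\alpha^c_\Lambda$. By Lemma~\ref{lem:exist}, we thus get a $*$-homomorphism
\[
\rho:\bigcup_nR(\Delta_n)\to B(\hilb).
\]
It is normal on each $R(\Delta_n)$ and fulfills $\alpha_\gamma\circ\rho=\rho\circ\alpha^c_\gamma$ for all $\gamma\in\Gamma$.

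\begin{Lemma}\label{lem:approx}
For each $f\in\test$, we have $\rho(W_c(1_{\Delta_n}f))\to W(f)$ strongly. In particular, the range of $\rho$ is strongly dense in $B(\hilb)$.
\end{Lemma}

\begin{proof}
First let $f\in\test(O)$ with stationary $O$. Then the operators in question equal $\rho_O(W_c(1_{\Delta_n}f))$. Since $1_{\Delta_n}f\to f$ in $\one(O)$, the claim follows from the normality of $\rho_O$. A general $f$ is a finite sum of such sections. By the Weyl relations, both sides are then products of the corresponding operators, up to phases that converge as well.
\end{proof}

Let $\cexp_n:=\cexp_{\Delta_n}$, and define normal states on $R(X)$ by $\omega_n:=\omega\circ\rho\circ\cexp_n$.

\begin{Lemma}\label{lem:cauchy}
The sequence $(\omega_n)$ converges in norm.
\end{Lemma}

\begin{proof}
Take $K$ and $\varepsilon_0$ from Proposition~\ref{prop:rigid}, and let $0<\varepsilon<\varepsilon_0$.
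\begin{enumerate}
\item
Being an automorphism of $B(\hilb)$, each $\alpha_b$ equals $\Ad e^{iH}$ for some bounded self-adjoint $H$. By Lemma~\ref{lem:approx} and Kaplansky's theorem, $H$ is the strong limit of a bounded net of self-adjoint elements in the range of $\rho$. Hence there are an index $k$ and unitaries $y_b\in R(\Delta_k)$ with
\[
\norm{\omega\circ\alpha_b-\omega\circ\Ad\rho(y_b)}\leq\varepsilon\qquad\text{for all }b\in\boosts.
\]

\item
Fix any $n\geq k$. Let $N:=R(\Delta_n)$ and $\psi:=\omega\circ\rho|_N$. Since $\Delta_n$ is $\Gamma$-invariant,
\[
\beta_b:=\alpha^c_b\circ\Ad y_b^*
\]
is an automorphism of $N$. By the equivariance of $\rho$, we have $\norm{\psi\circ\beta_b-\psi}\leq\varepsilon$.

\item
Consider the unitary group on $\one$ that acts as the identity on $\one(\Delta_k)$ and as $V_a$ on its orthogonal complement. It commutes with $c$ and $\kappa$, hence induces a continuous action $\tau$ of $\R^d$ on $N$. This action fixes $R(\Delta_k)$ pointwise, so it commutes with $\Ad y_b$. As $\Delta_k$ is $\Gamma$-invariant, we get $\beta_b\tau_a\beta_b^{-1}=\tau_{ba}$. Proposition~\ref{prop:rigid} yields a $\tau$-invariant normal state $\psi'$ on $N$ with
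\[
\norm{\psi-\psi'}\leq K\varepsilon^{1/4}.
\]

\item
For $f\in\one(\Delta_k)$ and $h\in\one(\Delta_n\setminus\Delta_k)$, invariance and \eqref{eq:mixing} give
\[
\psi'\bigl(W_c(f)W_c(h)\bigr)=\lim_{t\to\infty}\psi'\bigl(W_c(f)W_c(V_th)\bigr)=\psi'(W_c(f))\,\varphi_c(W_c(h)).
\]
By \eqref{eq:slice} and normality, $\psi'=\psi'\circ\cexp_k$ on $N$.
\end{enumerate}
Using $\cexp_k\circ\cexp_n=\cexp_k$, we conclude that
\[
\norm{\omega_n-\omega_k}\leq\norm{\psi-\psi\circ\cexp_k|_N}\leq2\norm{\psi-\psi'}\leq2K\varepsilon^{1/4}.
\]
This bound does not depend on $n\geq k$. So $(\omega_n)$ is a Cauchy sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The limit $\omega_\infty$ of the $\omega_n$ is a normal state on $R(X)$. For $f\in\test$, equation \eqref{eq:slice} and Lemma~\ref{lem:approx} give
\[
\omega_\infty(W_c(f))=\lim_n\varphi_c\bigl(W_c(f-1_{\Delta_n}f)\bigr)\;\omega\bigl(\rho(W_c(1_{\Delta_n}f))\bigr)=\omega(W(f)).
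\]
Now apply Lemma~\ref{lem:normal}.
\end{proof}

\subsection{Classification}

\begin{Theorem}\label{thm:main}
Let physical one-particle data with $d\geq3$ and $m\geq0$ be given, and let $W$ be a continuous covariant representation.
\begin{enumerate}
\item If $W$ is irreducible, then it is unitarily equivalent to the Fock representation.
\item If $W$ is factorial, then it is quasi-equivalent to $W_c$ for precisely one bounded operator $c\geq1$ on $\one$ commuting with the Poincar\'e group.
\end{enumerate}
Conversely, each of these $W_c$ is continuous, factorial and covariant.
\end{Theorem}

\begin{proof}
The converse has been recalled in Section~\ref{sect:background}. We start with the second assertion. Let $M:=M(X)$ act on $L^2(M)$ and set
\[
\widetilde W(f\oplus h):=W(f)\,JW(h)J.
\]
This is a continuous representation for the data $E\oplus E$ and $\kappa=1\oplus(-1)$. It is irreducible, since $M$ is a factor, and it is covariant by means of the unitaries $u(\alpha_g)$. By Proposition~\ref{prop:main}, $\widetilde W$ is $W_{\tilde c}$-normal for some admissible $\tilde c$ on $\one\oplus\one$.

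Let $c$ be the compression of $\tilde c$ to the first summand. It commutes with the Poincar\'e group, and $\tilde c\geq\kappa$ gives $c\geq1$. On $\test\oplus0$, the cyclic vector of $W_{\tilde c}$ has the expectation values of $\varphi_c$. Apply Lemma~\ref{lem:normal} to $W_{\tilde c}$ and to the tensor product of $W_c$ with any Weyl system over the second summand. Composing the two homomorphisms, we get a normal $*$-homomorphism from $W_c(\test)''$ onto $M$ mapping $W_c(f)$ to $W(f)$. Its domain is a factor, so it is an isomorphism. By \eqref{eq:mixing}, $W(V_tf)$ then converges weakly to $e^{-\ip f{cf}/4}$, which determines $c$.

Now let $W$ be irreducible. Under this isomorphism, $\varphi_c$ becomes a density matrix $\varrho$ on $\hilb$. The time translations are $\Ad U_t$ for unitaries $U_t$ commuting with $\varrho$. Let $\Psi$ be a unit eigenvector of $\varrho$ for a nonzero eigenvalue. The eigenspace is finite-dimensional, so $U_t^*\Psi$ converges in norm to some unit vector $\Psi'$ along a sequence $t\to\infty$. Along this sequence,
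\[
\ip{\Psi'}{W(f)\Psi'}=\lim\ip\Psi{W(V_tf)\Psi}=e^{-\ip f{cf}/4}.
\]
Thus $\varphi_c$ is a vector state of an irreducible representation, hence pure, and $c=1$. Since $\Psi'$ is cyclic, $W$ is unitarily equivalent to the Fock representation.
\end{proof}

If $V$ is irreducible, then $c$ is a real number by Schur's lemma.

\begin{Corollary}\label{cor:testspaces}
For physical data, let $\mathcal T$ be a Poincar\'e invariant topological vector space with continuous inclusions $\test\subseteq\mathcal T\subseteq\one$, where $\test$ is dense in $\mathcal T$.
\begin{enumerate}
\item Theorem~\ref{thm:main} holds for strongly continuous Weyl systems over $\mathcal T$.
\item The Fock vacuum is the only pure Poincar\'e invariant state on the Weyl algebra over $\mathcal T$ whose value on the Weyl operators is a continuous function on $\mathcal T$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Restriction to $\test$ does not change the von Neumann algebra, and the isomorphism from the theorem maps $W_c(f)$ to $W(f)$ for all $f\in\mathcal T$ by continuity. The GNS representation of a state as in the second claim is strongly continuous, irreducible and covariant. So the state is normal in the Fock representation. By invariance and \eqref{eq:mixing}, it is the vacuum.
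\end{proof}

\subsection{Discussion}
\label{subsect:discussion}

\subsubsection{Test Functions}

For $m>0$, the space $\mathcal T$ may consist of the Schwartz sections over the mass shell. Hence the theorem covers all tempered free Bose fields of positive mass. For any mass, one may take $\mathcal T=\one$.

For $m=0$ and $d=4$, the scalar one-particle space is also that of the field on null infinity. Here one may take the smooth functions $\psi$ on $\R\times S^2$ with $\psi,\partial_u\psi\in L^2$, normed by these two $L^2$-norms. The BMS group contains a Poincar\'e subgroup. So the state of Dappiaggi, Moretti and Pinamonti \cite{DMP} is the only pure BMS invariant state that is continuous for this norm. Moretti's uniqueness theorem \cite{Moretti} uses only one time translation, but assumes quasi-freeness and positive energy.

There is one limitation. For $m=0$, the space $\test$ is not dense in the restrictions of all Schwartz functions to the light cone, as these need not vanish at the tip. For representations over this larger space, our theorem applies only if their restriction to $\test$ is factorial, and it then describes that restriction.

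\subsubsection{Further Assumptions}

The following examples for the scalar field show the role of the other hypotheses. Recall that multiplying the Fock operators by $e^{i\re\int\bar Ff\,\dd\mu}$, for a smooth function $F$, gives a representation equivalent to the Fock representation iff $F\in\one$. A transformation $g$ is implemented there iff $V_gF-F\in\one$ \cite{BSW}.
\begin{itemize}
\item
\emph{Translations are needed.} The function $F=1$ is Lorentz invariant, but not square integrable.
\item
\emph{Translations do not suffice, even for $m>0$.} Choose disjoint open sets of diameter at most $2^{-n}$ around momenta $p^{(n)}\to\infty$, and unit vectors $f_n\in\test$ supported in them. Consider the product state with one particle in each mode $f_n$ and no others. Its representation is continuous and irreducible, and it is not the Fock representation. The translations are implemented, because $\sum_n\norm{e^{-ia\cdot p^{(n)}}V_af_n-f_n}<\infty$.
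\item
\emph{The theorem fails for $d=2$ and $m=0$.} Take $F$ equal to $1$ near $p=0$ and vanishing for large $p$. This gives the covariant sectors of Streater and Wilde \cite{StrWilde}.
\item
\emph{Factoriality is needed.} For any continuous representation $W$, the direct sum of all $W\circ V_g$ is continuous and covariant.
\end{itemize}

\subsubsection{Open Issues}

The rigidity of the boosts is lost in two dimensions, and Section~\ref{sect:invariant} is written for commutation relations only. This leaves two natural cases undecided here.

\begin{Question}
Does Theorem~\ref{thm:main} hold for $d=2$ and $m>0$?
\end{Question}

\begin{Question}
Does every irreducible Poincar\'e covariant representation of a free Fermi field in dimension $d\geq3$ contain an invariant vector?
\end{Question}

\begin{thebibliography}{99}

\bibitem{AW}
H. Araki and E. J. Woods: Representations of the canonical commutation relations describing a nonrelativistic infinite free Bose gas. {\it J. Math. Phys.} {\bf 4} (1963) 637--662.

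\bibitem{BH}
P. Basarab-Horwath: Group Cohomology and Quantum Fields (Dissertation). University of London, 1981.

\bibitem{BSW}
P. Basarab-Horwath, R. F. Streater, and J. Wright: Lorentz covariance and kinetic charge. {\it Commun. Math. Phys.} {\bf 68} (1979) 195--207.

\bibitem{BdlHV}
B. Bekka, P. de la Harpe, and A. Valette: {\it Kazhdan's Property (T)}. Cambridge University Press, Cambridge, 2008.

\bibitem{BHS}
H.-J. Borchers, R. Haag, and B. Schroer: The vacuum state in quantum field theory. {\it Nuovo Cimento} {\bf 29} (1963) 148--162.

\bibitem{Burger}
M. Burger: Kazhdan constants for $SL(3,\mathbb Z)$. {\it J. reine angew. Math.} {\bf 413} (1991) 36--67.

\bibitem{Chaiken}
J. M. Chaiken: Finite-particle representations and states of the canonical commutation relations. {\it Ann. Phys.} {\bf 42} (1967) 23--80.

\bibitem{DMP}
C. Dappiaggi, V. Moretti, and N. Pinamonti: Rigorous steps towards holography in asymptotically flat spacetimes. {\it Rev. Math. Phys.} {\bf 18} (2006) 349--415. {\sf e-print:\ gr-qc/0506069}.

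\bibitem{DFG}
S. Doplicher, F. Figliolini, and D. Guido: Infrared representations of free Bose fields. {\it Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 41} (1984) 49--62.

\bibitem{GW}
L. G{\aa}rding and A. S. Wightman: Representations of the commutation relations. {\it Proc. Nat. Acad. Sci. USA} {\bf 40} (1954) 622--626.

\bibitem{HKK}
R. Haag, R. V. Kadison, and D. Kastler: Asymptotic orbits in a free Fermi gas. {\it Commun. Math. Phys.} {\bf 33} (1973) 1--22.

\bibitem{Haagerup}
U. Haagerup: The standard form of von Neumann algebras. {\it Math. Scand.} {\bf 37} (1975) 271--283.

\bibitem{Kay}
B. S. Kay: A uniqueness result in the Segal-Weinless approach to linear Bose fields. {\it J. Math. Phys.} {\bf 20} (1979) 1712--1713.

\bibitem{KPR}
K. Kraus, L. Polley, and G. Reents: Models for infrared dynamics. I. Classical currents. {\it Ann. Inst. H. Poincar\'e} {\bf A26} (1977) 109--162.

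\bibitem{LR}
O. E. Lanford and D. W. Robinson: Approach to equilibrium of free quantum systems. {\it Commun. Math. Phys.} {\bf 24} (1972) 193--210.

\bibitem{MV}
J. Manuceau and A. Verbeure: Quasi-free states of the C.C.R.-algebra and Bogoliubov transformations. {\it Commun. Math. Phys.} {\bf 9} (1968) 293--302.

\bibitem{Moretti}
V. Moretti: Uniqueness theorem for BMS-invariant states of scalar QFT on the null boundary of asymptotically flat spacetimes and bulk-boundary observable algebra correspondence. {\it Commun. Math. Phys.} {\bf 268} (2006) 727--756. {\sf e-print:\ gr-qc/0512049}.

\bibitem{Popa}
S. Popa: On the superrigidity of malleable actions with spectral gap. {\it J. Amer. Math. Soc.} {\bf 21} (2008) 981--1000.

\bibitem{Roepstorff}
G. Roepstorff: Coherent photon states and spectral condition. {\it Commun. Math. Phys.} {\bf 19} (1970) 301--314.

\bibitem{Segal}
I. E. Segal: Mathematical characterization of the physical vacuum for a linear Bose-Einstein field. {\it Illinois J. Math.} {\bf 6} (1962) 500--523.

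\bibitem{SW}
R. F. Streater and A. S. Wightman: {\it PCT, Spin and Statistics, and All That}. Benjamin, New York, 1964.

\bibitem{StrWilde}
R. F. Streater and I. F. Wilde: Fermion states of a boson field. {\it Nucl. Phys.} {\bf B24} (1970) 561--575.

\bibitem{Weinless}
M. Weinless: Existence and uniqueness of the vacuum for linear quantized fields. {\it J. Funct. Anal.} {\bf 4} (1969) 350--379.

\end{thebibliography}
\end{document}
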